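\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\gin}{\gamma^{\mathrm{in}}}
\newcommand{\gout}{\gamma^{\mathrm{out}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Port-Hamiltonian operators on arbitrary networks]{Boundary conditions for port-Hamiltonian operators on arbitrary networks}
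\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D06; Secondary 34B45, 47B44, 05C21}
\keywords{Contraction semigroup, port-Hamiltonian operator, infinite network, boundary system}

\begin{abstract}
We classify, in terms of boundary values, the port-Hamiltonian operators that generate a contraction semigroup on a countable network. Edge lengths and vertex degrees are arbitrary, and the Hamiltonian only needs to have a locally integrable inverse on each open edge. The boundary maps are built from integrals of this inverse. This removes the uniformity assumptions from a classification theorem of Waurick and Wegner. We then determine exactly the networks on which all contractive vertex conditions yield generators. For every network we also find the largest number of conditions that can be missing at infinity. It is the maximal number of disjoint incoming rays of finite total delay, plus a contribution of the singular endpoints.
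\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a finite network with regular coefficients, a first order symmetric system is well posed as soon as a maximal dissipative condition is imposed at every vertex. On an infinite network two difficulties appear. The boundary values of a function in the maximal domain need not be square summable, and energy may arrive from infinity in finite time. This article resolves both for the port-Hamiltonian equation
\begin{equation}\label{eq:phs}
\frac{\partial x}{\partial t}=P_1\frac{\partial}{\partial\xi}(\cH x)+P_0\cH x,
\end{equation}
where $P_1$ is Hermitian and invertible, $P_0$ is skew-Hermitian, and the Hamiltonian $\cH(\xi)$ is positive definite.

For a compact interval, the boundary conditions that lead to contraction semigroups are described in Le Gorrec, Zwart, Maschke \cite{GZM} and Jacob, Zwart \cite{JZ}. Infinitely many edges of equal length are covered by Jacob, Kaiser \cite{JK}. General networks were studied by Waurick, Wegner \cite{WW}, using the boundary systems of Schubert, Seifert, Voigt, Waurick \cite{SSVW}. By \cite[Theorem 6.7]{WW}, the generators correspond to the contractions between two $\ell^2$-spaces of boundary values, provided that the edge lengths have a positive lower bound and that $\cH$ and $\cH^{-1}$ are uniformly bounded. Without these assumptions, \cite{WW} contains a sufficient condition that involves an approximation property of the operator (Theorem 7.4), a parametrization through the deficiency spaces instead of boundary values (Theorem 7.7), and a reduction to unit edges when $\cH=1$ and $P_0=0$ (Theorem 7.11).

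The abstract theory has since been developed by Arendt, Chalendar, Eymard \cite{ACE} and Picard, Trostorff \cite{PT}. Picard, Trostorff, Watson, Waurick \cite{PTWW} reduce \eqref{eq:phs} to a transport equation, again under uniform bounds. For short edges there is the regularization of direct sums of boundary maps by means of the Weyl functions of the edges, see Kostenko, Malamud \cite{KM}, Carlone, Malamud, Posilicano \cite{CMP}, Posilicano \cite{Pos} and Gernandt, Trunk \cite{GT}. It is explicit when the eigenvalue equation can be solved on every edge. For the Kirchhoff Laplacian on a locally finite graph, completeness implies self-adjointness, see Exner, Kostenko, Malamud, Neidhardt \cite{EKMN}, and the ends of finite volume govern the Markovian extensions, see Kostenko, Mugnolo, Nicolussi \cite{KMN}.

We assume only that $\cH^{-1}$ is locally integrable on each open edge. Our first result, Theorem \ref{thm:class}, classifies all generators of contraction semigroups by boundary values. Suppose for illustration that $P_0=0$ and $P_1^2=1$, and that $\Omega_e=\int_{a_e}^{b_e}\cH^{-1}$ satisfies $\tr((P_1\Omega_e)^2)\le1$ on each edge $(a_e,b_e)$. With $f=\cH x$, put
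\[
m_e=\tfrac12\Omega_e^{1/2}\bigl(f_e(a_e)+f_e(b_e)\bigr),\qquad
\delta_e=\Omega_e^{-1/2}P_1\bigl(f_e(b_e)-f_e(a_e)\bigr).
\]
Then the generators are given precisely by the conditions $m+\delta=L(m-\delta)$, where $L$ is a contraction on $\ell^2$. On longer edges finite products of Cayley transforms appear, and at singular endpoints a limit is taken. No differential equation involving $\cH$ has to be solved.

The other two results concern contractive conditions imposed vertex by vertex on the unweighted boundary values. We show that every edge behaves like a finite bundle of one-way channels, each with a computable delay. Theorem \ref{thm:main} states that all such vertex conditions yield generators if and only if
\begin{itemize}
\item no channel starts at a singular endpoint,
\item every directed walk that is infinite towards the past has infinite total delay, and
\item at each vertex the change from boundary values to channel amplitudes is bounded.
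\end{itemize}
The network need not be locally finite. The case of one vertex gives the exact range of validity of \cite[Theorem 6.7]{WW}. Theorem \ref{thm:index} measures the possible failure by an equality of Menger type, valid for every network. The largest number of conditions missing at infinity equals the number of channels starting at singular endpoints plus the maximal number of disjoint incoming rays of finite delay. These two theorems concern all vertex conditions at once. For an individual one they give a sufficient condition and an upper bound, and the exact test remains Theorem \ref{thm:class}.

The article is organized as follows. Section \ref{sec:rays} contains a combinatorial result, proved with the augmenting paths of Ford, Fulkerson \cite{FF}. In Section \ref{sec:edge} we construct the boundary maps and the channels of one edge. Partitions adapted to the integral of the coefficient are familiar from $2\times2$ canonical systems, see e.g.\ Langer, Reiffenstein, Woracek \cite{LRW}, and the channel decomposition is a version of Potapov's $J$-polar decomposition \cite{Pot}. Section \ref{sec:netI} gives the classification, and Section \ref{sec:netII} treats vertex conditions. In Section \ref{sec:ex} we apply the results to transport, to strings and to the Laplacian.

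\section{Short rays in directed graphs}\label{sec:rays}

Consider a countable directed graph with vertex set $V$, where loops and parallel arcs are allowed. Let each arc $c$ have a length $t_c>0$. A \emph{ray} is a sequence of arcs $(c_j)_{j\ge1}$ such that $c_j$ leads from $v_j$ to $v_{j-1}$, with pairwise distinct vertices $v_0,v_1,\dots$. Thus a ray comes from infinity and \emph{terminates} at $v_0$. It is \emph{short} if $\sum_jt_{c_j}<\infty$. For $S\subseteq V$ let $\partial S$ be the set of arcs from $V\setminus S$ to $S$, and let $\dist(v,S)\in[0,\infty]$ be the infimum of the lengths of the directed paths from $v$ to $S$.

In this section we assume that only finitely many arcs lead to each vertex. We fix a finite set $S_0\subseteq V$ and capacities $\kappa_c\in[0,1]$ with $\sum_ct_c\kappa_c<\infty$, and we put
\[
\kappa_*=\inf\Bigl\{\sum_{c\in\partial S}\kappa_c\;;\;S_0\subseteq S\subseteq V,\ S\text{ finite}\Bigr\}.
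\]

\begin{lem}\label{lem:ray}
If $\kappa_*>0$, then some short ray terminates in $S_0$.
\end{lem}

\begin{proof}
Let $B_r=\{v\,;\,\dist(v,S_0)\le r\}$ for $r\ge0$. An arc $c$ leading to $v$ belongs to $\partial B_r$ only if $\dist(v,S_0)\le r<\dist(v,S_0)+t_c$. Hence
\[
\int_0^\infty\sum_{c\in\partial B_r}\kappa_c\,dr\le\sum_ct_c\kappa_c<\infty .
\]
As $\kappa_*>0$, some $B_r$ is infinite. So infinitely many paths without repeated vertices and of length at most $r+1$ end in $S_0$. Deleting the first arc of such a path gives another one, and each has only finitely many extensions by a new first arc. K\H{o}nig's lemma yields a ray of length at most $r+1$.
\end{proof}

\begin{prop}\label{prop:menger}
If $k\ge1$ is an integer and $\kappa_*>k-1$, then there are $k$ short rays no two of which share an arc.
\end{prop}

\begin{proof}
Call a set $R$ of arcs a \emph{$j$-flow} if it has finite total length, each vertex meets finitely many of its arcs, and for each finite $S\supseteq S_0$ the number of its arcs entering $S$ exceeds the number leaving $S$ by $j$. The empty set is a $0$-flow, and a short ray terminating in $S_0$ is a $1$-flow.

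Let $R$ be a $j$-flow with $j\le k-1$. Reverse the arcs of $R$ and give them capacity one. The new graph satisfies the assumptions of this section, and the capacity of $\partial S$ has dropped by at most $j$ for each finite $S\supseteq S_0$. By Lemma \ref{lem:ray} the new graph contains a short ray $R'$ terminating in $S_0$. The symmetric difference of $R$ and $R'$, with the original orientations, is a $(j+1)$-flow. Hence a $k$-flow exists.

If $R$ is a $j$-flow with $j\ge1$, then Lemma \ref{lem:ray} applies to the graph formed by $R$ with all capacities equal to one. Removing the resulting ray from $R$ leaves a $(j-1)$-flow. Doing this $k$ times proves the claim.
\end{proof}

\section{The operator on a single edge}\label{sec:edge}

Let $I=(a,b)$ with $-\infty\le a<b\le\infty$. Let $P_1=P_1^*\in\C^{d\times d}$ be invertible, let $P_0=-P_0^*\in\C^{d\times d}$, and let $\cH\colon I\to\C^{d\times d}$ be measurable and positive definite almost everywhere, with $\cH^{-1}$ locally integrable. An endpoint is \emph{regular} if it is finite and $\cH^{-1}$ is integrable near it. Otherwise it is \emph{singular}. In the space $L^2_\cH(I)$ with scalar product $\langle x,y\rangle=\int_Ix^*\cH y$ we consider
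\[
Ax=P_1(\cH x)'+P_0\cH x
\]
on the maximal domain, which consists of all $x\in L^2_\cH(I)$ such that $\cH x$ is locally absolutely continuous and $Ax\in L^2_\cH(I)$. We write
\[
\|x\|_A^2=\|x\|^2+\|Ax\|^2,\qquad [x,y]=\langle x,Ay\rangle+\langle Ax,y\rangle .
\]

\subsection{Cells}

We first apply the usual gauge transformation, see e.g.\ Lesch, Malamud \cite[Section 2]{LM}. Fix $\xi_*\in I$ and put
\[
J=\sgn P_1,\qquad Z(\xi)=\exp\bigl((\xi_*-\xi)P_1^{-1}P_0\bigr)|P_1|^{-1/2},\qquad W=Z^*\cH^{-1}Z .
\]
Then $J=J^*=J^{-1}$, $P_1Z'+P_0Z=0$ and $Z^*P_1Z=J$. The map $x\mapsto f=Z^{-1}\cH x$ is unitary from $L^2_\cH(I)$ onto $L^2_W(I)$, and we identify $x$ with $f$. The equation $Af=g$ becomes $Jf'=Wg$. In particular, every $f\in D(A)$ extends continuously to the regular endpoints. For $f,h\in D(A)$ we have
\begin{equation}\label{eq:green}
(f^*Jh)'=f^*WAh+(Af)^*Wh .
\end{equation}
The next lemma is known, see \cite[Section 2]{LM}. We include the short proof.

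\begin{lem}\label{lem:adj}
The restriction of $A$ to the functions with compact support in $I$ is densely defined and has adjoint $-A$. Its closure $A_{\min}$ is therefore skew-symmetric.
\end{lem}

\begin{proof}
Suppose that $h,k\in L^2_W(I)$ satisfy $\langle Af,h\rangle+\langle f,k\rangle=0$ for all compactly supported $f\in D(A)$. Choose $h_0$ with $Jh_0'=Wk$, and let $C\subset I$ be a compact interval. Integration by parts gives $\langle Af,h-h_0\rangle=0$ if $f$ is supported in $C$. These $Af$ are exactly the $g\in L^2_W(C)$ with $\int_CWg=0$, which form the orthogonal complement of the constants. So $h-h_0$ is constant on every $C$, and hence $h\in D(A)$ and $Ah=k$. The case $h=0$ shows density. The converse inclusion follows from \eqref{eq:green}.
\end{proof}

\begin{dfn}
Let $C$ be a nondegenerate compact interval contained in the union of $I$ and its regular endpoints, and let $\Omega_C=\int_CW$. We call $C$ a \emph{cell} if $\tr\bigl((J\Omega_C)^2\bigr)\le1$. For $\alpha,\beta\in\C^d$, regarded as values at the left and right endpoint of $C$, we put
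\begin{equation}\label{eq:md}
m=\tfrac12\Omega_C^{1/2}(\alpha+\beta),\qquad\delta=\Omega_C^{-1/2}J(\beta-\alpha).
\end{equation}
\end{dfn}

The constants in the following trace estimate do not depend on $d$, on the length of the cell, or on the coefficients.

\begin{lem}\label{lem:cell}
Let $C$ be a cell. If $g\in L^2_W(C)$, $Jf'=Wg$, and $f$ has the endpoint values $\alpha,\beta$, then
\[
|m|^2+|\delta|^2\le2\bigl(\|f\|^2+\|g\|^2\bigr).
\]
Conversely, for all $\alpha,\beta$ there are such $f,g$, depending linearly on $(\alpha,\beta)$, with $\|f\|^2+\|g\|^2\le2(|m|^2+|\delta|^2)$.
\end{lem}

\begin{proof}
Write $\Omega=\Omega_C$. The map $Rg=\Omega^{-1/2}\int_CWg$ is a contraction from $L^2_W(C)$ to $\C^d$, since its adjoint is the isometry sending $\zeta$ to the constant function $\Omega^{-1/2}\zeta$. We have $\delta=Rg$ and
\[
f(\xi)-\tfrac12(\alpha+\beta)=\tfrac12J\Omega^{1/2}R\bigl(\sgn(\xi-\cdot)\,g\bigr).
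\]
Therefore $|\delta|\le\|g\|$ and
\[
\bigl\|f-\tfrac12(\alpha+\beta)\bigr\|^2\le\tfrac14\|g\|^2\int_C\tr\bigl(\Omega^{1/2}JWJ\Omega^{1/2}\bigr)\le\tfrac14\|g\|^2 .
\]
The constant function $\frac12(\alpha+\beta)$ has norm $|m|$, so $\bigl|\|f\|-|m|\bigr|\le\frac12\|g\|$. The first claim follows from $(s+r/2)^2+r^2\le2(s^2+r^2)$. For the second, take the constant $g=\Omega^{-1/2}\delta$ and the solution of $Jf'=Wg$ starting at $\alpha$. It ends at $\beta$, we have $\|g\|=|\delta|$, and the same inequality applies.
\end{proof}

\subsection{Boundary maps}

A \emph{grid} is a strictly increasing finite, one-sided or two-sided sequence $(\xi_k)$ that contains the regular endpoints, converges to the singular ones, and is such that each $C_k=[\xi_{k-1},\xi_k]$ is a cell. Grids exist because $W$ is locally integrable. We fix one, and we take the grid $\{a,b\}$ if $[a,b]$ is a cell. Write $\Omega_k=\Omega_{C_k}$.

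For a sequence $y=(y_k)$ in $\C^d$ on the grid, define $m_k(y)$ and $\delta_k(y)$ by \eqref{eq:md} with $\alpha=y_{k-1}$ and $\beta=y_k$. Then
\begin{equation}\label{eq:inv}
y_{k-1}=\Omega_k^{-1/2}m_k-\tfrac12J\Omega_k^{1/2}\delta_k,\qquad
y_k=\Omega_k^{-1/2}m_k+\tfrac12J\Omega_k^{1/2}\delta_k .
\end{equation}
Let $\cD$ be the Hilbert space of the sequences with $\|y\|^2=\sum_k(|m_k(y)|^2+|\delta_k(y)|^2)<\infty$. It carries the bounded Hermitian form
\begin{equation}\label{eq:dgreen}
[y,z]=\sum_k\bigl(m_k(y)^*\delta_k(z)+\delta_k(y)^*m_k(z)\bigr)=\sum_k\bigl(y_k^*Jz_k-y_{k-1}^*Jz_{k-1}\bigr).
\end{equation}
The eigenvalues of $J\Omega_k$ lie in $[-1,1]$, so $Q_k=(2-J\Omega_k)^{-1}(2+J\Omega_k)$ exists and is invertible. We define
\[
\cG_1=\{y\in\cD\,;\,y_k=Q_ky_{k-1}\text{ for all }k\},\qquad
\cG_2=\{y\in\cD\,;\,y_k=Q_k^{-1}y_{k-1}\text{ for all }k\}.
\]
Both spaces have dimension at most $d$. For $x\in D(A)$ let $F_ix$ be the orthogonal projection of $(f(\xi_k))_k$ onto $\cG_i$. This sequence belongs to $\cD$ by Lemma \ref{lem:cell}.

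\begin{prop}\label{prop:bs}
The map $F=(F_1,F_2)\colon(D(A),\|\cdot\|_A)\to\cG_1\oplus\cG_2$ has norm at most $\sqrt2$ and a linear right inverse of norm at most $\sqrt2$. For $x,\tilde x\in D(A)$ we have
\begin{equation}\label{eq:bs}
[x,\tilde x]=\langle F_1x,F_1\tilde x\rangle-\langle F_2x,F_2\tilde x\rangle .
\end{equation}
Moreover, $Fx$ depends only on the boundary behaviour of $x$. Namely, for $y\in\cG_i$,
\begin{equation}\label{eq:lim}
\langle y,F_ix\rangle=(-1)^{i-1}\Bigl(\lim_{\xi_k\to b}y_k^*Jf(\xi_k)-\lim_{\xi_k\to a}y_k^*Jf(\xi_k)\Bigr),
\end{equation}
where at a regular endpoint the limit means evaluation.
\end{prop}

\begin{proof}
Let $\cD_0\subseteq\cD$ be the closure of the sequences supported on finitely many grid points inside $I$. By \eqref{eq:dgreen}, $[\cD_0,\cD]=0$. The recursions defining $\cG_1$ and $\cG_2$ say that $\delta_k=m_k$ and $\delta_k=-m_k$, respectively. Hence $\cG_1\perp\cG_2$ and
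\begin{equation}\label{eq:rep}
\langle y,z\rangle=(-1)^{i-1}[y,z]\qquad(y\in\cG_i,\ z\in\cD).
\end{equation}
In particular $\cG_1,\cG_2\perp\cD_0$. Now let $y\perp\cD_0$. Testing with sequences supported at one grid point $\xi_k\in I$ gives
\[
\Omega_k^{-1/2}\delta_k(y)+\tfrac12J\Omega_k^{1/2}m_k(y)=\Omega_{k+1}^{-1/2}\delta_{k+1}(y)-\tfrac12J\Omega_{k+1}^{1/2}m_{k+1}(y).
\]
By \eqref{eq:inv} there is thus $y^\sharp\in\cD$ with $m_k(y^\sharp)=\delta_k(y)$ and $\delta_k(y^\sharp)=m_k(y)$ for all $k$. Then $y+y^\sharp\in\cG_1$ and $y-y^\sharp\in\cG_2$. We obtain the orthogonal decomposition
\[
\cD=\cD_0\oplus\cG_1\oplus\cG_2,
\]
in which $[\cdot,\cdot]$ is represented by $\diag(0,1,-1)$.

By Lemma \ref{lem:cell}, the map $f\mapsto(f(\xi_k))_k$ from $D(A)$ to $\cD$ has norm at most $\sqrt2$. Gluing the functions from the second part of that lemma gives a right inverse of norm at most $\sqrt2$. The map preserves $[\cdot,\cdot]$ by \eqref{eq:green} and \eqref{eq:dgreen}. This proves the norm bounds and \eqref{eq:bs}. Formula \eqref{eq:lim} follows from \eqref{eq:rep} and \eqref{eq:dgreen}.
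\end{proof}

If both endpoints are regular, the grid is $a=\xi_0<\dots<\xi_n=b$. Put $\Pi_\pm=Q_n^{\pm1}\cdots Q_1^{\pm1}$ and $G_\pm=\pm(\Pi_\pm^*J\Pi_\pm-J)$. By \eqref{eq:rep} the matrices $G_\pm$ are positive definite, and $y\mapsto G_\pm^{1/2}y_0$ identifies $\cG_1$, respectively $\cG_2$, isometrically with $\C^d$. Then \eqref{eq:lim} reads
\begin{equation}\label{eq:explicit}
F_1x=G_+^{-1/2}\bigl(\Pi_+^*Jf(b)-Jf(a)\bigr),\qquad
F_2x=G_-^{-1/2}\bigl(Jf(a)-\Pi_-^*Jf(b)\bigr).
\end{equation}
If $[a,b]$ is a cell, we may use the isometries $y\mapsto\sqrt2\,m(y)$ instead, and get
\begin{equation}\label{eq:onecell}
F_1x=(m+\delta)/\sqrt2,\qquad F_2x=(m-\delta)/\sqrt2 .
\end{equation}

\subsection{Channels}

On $\cB=\cG_1\oplus\cG_2$ we have $[y,z]=\langle y,\cJ z\rangle$ with $\cJ=\diag(1,-1)$. Fix one cell $C_k$. Let $\cB_a$ be the projection onto $\cB$ of the sequences in $\cD$ that vanish at all indices $j\ge k$. Define $\cB_b$ in the same way with the indices $j<k$. These two spaces span $\cB$, and $[\cB_a,\cB_b]=0$ by \eqref{eq:dgreen}. As the form is nondegenerate on $\cB$, the sum $\cB=\cB_a+\cB_b$ is direct, the form is nondegenerate on each summand, and $\cB_b=(\cJ\cB_a)^\perp$.

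Let $p\in\{a,b\}$ be regular. Only finitely many grid points lie between $p$ and $C_k$, so the $\cB_p$-component of $Fx$ depends only on $f(p)$. The resulting map of $\C^d$ onto $\cB_p$ carries the form of $J$ (for $p=b$) or of $-J$ (for $p=a$) to $[\cdot,\cdot]$. It is therefore bijective.

\begin{prop}\label{prop:channels}
The space $\cB$ has a basis contained in $\cB_a\cup\cB_b$, whose elements we call \emph{inlets} and \emph{outlets}, and a partition of this basis into \emph{channels} $c$ with \emph{delays} $t_c$, such that the following holds.
\begin{itemize}
\item[(i)] Either $c$ consists of an inlet at one endpoint and an outlet at the other, and $0<t_c<2$, or $c$ has one element, and $t_c=2$. The second case does not occur if both endpoints are regular.
\item[(ii)] Let the \emph{amplitudes} $u_c$ and $w_c$ be the coefficients of $y\in\cB$ at the inlet and the outlet of $c$, a missing one being zero. Then
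\begin{equation}\label{eq:normal}
[y,y]=\sum_c\bigl(|u_c|^2-|w_c|^2\bigr),\qquad\|y\|^2=\sum_c\eta_c,\qquad
\eta_c=\frac{t_c}4|u_c+w_c|^2+\frac1{t_c}|u_c-w_c|^2 .
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
Choose a basis $(\varphi_i)$ of $\cB_a$ that is orthogonal for both $\langle\cdot,\cdot\rangle$ and $[\cdot,\cdot]$, with $[\varphi_i,\varphi_i]=\epsilon_i=\pm1$. Then $s_i=\|\varphi_i\|^2\ge1$. The spaces spanned by $\varphi_i$ and $\cJ\varphi_i$ are $\cJ$-invariant and mutually orthogonal. The vector $r_i=\cJ\varphi_i-\epsilon_is_i\varphi_i$ satisfies $[\cB_a,r_i]=0$, so it lies in $\cB_b$, and
\[
\|r_i\|^2=s_i(s_i^2-1),\qquad[r_i,r_i]=\langle\varphi_i,r_i\rangle=-\epsilon_i(s_i^2-1).
\]
If $s_i=1$, then $\cJ\varphi_i=\epsilon_i\varphi_i$, and we take $\{\varphi_i\}$ as a channel. Otherwise write $s_i=1/t+t/4$ with $0<t<2$, and put $\psi_i=\epsilon_i(s_i^2-1)^{-1/2}r_i$. Then
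\[
[\psi_i,\psi_i]=-\epsilon_i,\qquad\|\psi_i\|^2=s_i,\qquad\langle\varphi_i,\psi_i\rangle=t/4-1/t,
\]
and we take $\{\varphi_i,\psi_i\}$ as a channel with delay $t$. The orthogonal complement of all these vectors is $\cJ$-invariant and contained in $(\cJ\cB_a)^\perp=\cB_b$. An orthonormal basis of it consisting of eigenvectors of $\cJ$ provides the remaining channels. Call the basis vectors on which the form is positive inlets, and the others outlets. This gives \eqref{eq:normal}.

A channel with one element consists of a vector of $\cG_1$ or $\cG_2$ whose component at one endpoint vanishes. If that endpoint were regular, the recursion would force the vector to be zero.
\end{proof}

We fix a choice of channels. All results below hold for every choice. With $\sigma_c=(2-t_c)/(2+t_c)$, elementary computations give
\begin{gather}
\bigl||u_c|^2-|w_c|^2\bigr|\le\eta_c,\qquad t_c|u_c|^2\le2\eta_c,\qquad t_c|w_c|^2\le2\eta_c,\label{eq:elem}\\
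\eta_c=2|h_c|^2+|u_c|^2-|w_c|^2,\qquad\text{where } h_c=(1-\sigma_c^2)^{-1/2}(w_c-\sigma_cu_c).\label{eq:h}
\end{gather}
Comparing \eqref{eq:h} with \eqref{eq:normal} shows that the numbers $h_c$, for the channels that have an outlet, are orthonormal coordinates of the $\cG_2$-component of $y$.

\begin{rem}\label{rem:delay}
Let both endpoints be regular. Then $\cG_1$ is given by $w_c=\sigma_cu_c$, so the channels diagonalize both $y_0^*Jy_0$ and $y_n^*Jy_n$ on $\cG_1$. Hence the eigenvalues of $J\Pi_+^*J\Pi_+$ are the numbers $\sigma_c^{-2}$ for the channels from $b$ to $a$, and $\sigma_c^2$ for those from $a$ to $b$. This determines the delays.

If $[a,b]$ is a cell, choose a basis $(z_c)$ of $\C^d$ that is orthogonal for the form of $J$, with $J\Omega z_c=\mu_cz_c$ and $z_c^*Jz_c=\sgn\mu_c$. Inserting it into \eqref{eq:md} shows that the coordinates of $f(a)$ and $f(b)$ in this basis can serve as amplitudes. We have $t_c=|\mu_c|$, and the inlet is at $b$ exactly if $\mu_c>0$. For constant $\cH$ and $P_0=0$ these delays are the travel times along the characteristics.
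\end{rem}

The amplitudes of $x\in D(A)$ are by definition those of $Fx$. For an endpoint $p$, let $\Phi_p(x)$ be the sum of $|u_c|^2$ over the inlets at $p$ minus the sum of $|w_c|^2$ over the outlets at $p$. Thus $[x,x]=\Phi_a(x)+\Phi_b(x)$.

If $p$ is regular, we put $\gamma_px=|P_1|^{1/2}(\cH x)(p)$. Its component in the positive spectral subspace of $P_1$ for $p=b$, and in the negative one for $p=a$, is denoted by $\gin_px$. The other component is $\gout_px$. Since $(\gamma_px)^*J\gamma_px=f(p)^*Jf(p)$, we have
\begin{equation}\label{eq:flux}
\Phi_p(x)=|\gin_px|^2-|\gout_px|^2 .
\end{equation}
Let $U_p$ be the invertible matrix that maps $\gamma_px$ to the vector of amplitudes at $p$. By \eqref{eq:flux} it is pseudo-unitary, so $\|U_p^{-1}\|=\|U_p\|$.

\section{Networks I: all generators}\label{sec:netI}

Let $E$ be a countable set of edges. Each $e\in E$ carries an interval $(a_e,b_e)$ and coefficients as in Section \ref{sec:edge}, where also $d$, $P_1$ and $P_0$ may depend on $e$. We assume no uniformity in $e$. From now on $A$, $A_{\min}$, $\cD$, $\cG_i$ and $F_i$ denote the Hilbert direct sums of the objects belonging to the edges. So $A$ acts in $\bigoplus_eL^2_{\cH_e}(a_e,b_e)$, and $A_{\min}^*=-A$.

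We use the following result, \cite[Theorem 2.1]{WW}. Let $B$ be densely defined, closed and skew-symmetric. Let $(F_1,F_2)\colon D(B^*)\to\cG_1\oplus\cG_2$ be linear and onto, with
\[
\langle x,B^*y\rangle+\langle B^*x,y\rangle=\langle F_1x,F_1y\rangle-\langle F_2x,F_2y\rangle .
\]
Then the maximal dissipative extensions of $-B$ are the restrictions of $B^*$ to the spaces $\ker(F_1-LF_2)$ with contractions $L\colon\cG_2\to\cG_1$. We also use that every dissipative extension of $-B$ is a restriction of $B^*$, see Wegner \cite[Proposition 2.8]{Weg}.

\begin{thm}\label{thm:class}
On every network, a restriction $H$ of $A$ generates a contraction semigroup if and only if
\[
D(H)=\{x\in D(A)\,;\,F_1x=LF_2x\}
\]
for a contraction $L\colon\cG_2\to\cG_1$, which is then unique. On each edge $F_1$ and $F_2$ are given by \eqref{eq:lim}. They are given by \eqref{eq:explicit} if both endpoints are regular, and by \eqref{eq:onecell} if the edge is a cell.
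\end{thm}

\begin{proof}
The bounds in Proposition \ref{prop:bs} are the same for all edges. Hence $F$ maps $D(A)$ onto $\cG_1\oplus\cG_2$, and \eqref{eq:bs} holds on the network. The quoted theorem with $B=-A_{\min}$ and the Lumer--Phillips theorem give the equivalence for operators $H\supseteq A_{\min}$.

This inclusion is automatic for a generator $H\subseteq A$ of a contraction semigroup. Indeed, $H^*$ is a dissipative extension of $A^*=-A_{\min}$, so $H^*\subseteq-A$ and $H\supseteq A_{\min}$. Uniqueness of $L$ follows from the surjectivity of $F$.
\end{proof}

Generation is known to be unaffected when $\cH$ is replaced by a pointwise uniformly comparable Hamiltonian, see \cite[Lemma 7.2.3]{JZ}. It is in fact enough to compare integrals.

\begin{cor}
Keep $P_1$ and $P_0$ fixed, and let two Hamiltonians have common grids. Suppose that $K^{-1}\Omega_C\le\widetilde\Omega_C\le K\Omega_C$ for all cells $C$ of these grids, with one constant $K$. Then the same conditions on the grid values of $f$ define generators of contraction semigroups for both.
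\end{cor}

\begin{proof}
The vector space $\cD$ and the form \eqref{eq:dgreen} are the same for both Hamiltonians. By Theorem \ref{thm:class}, the domains of the generators are the preimages of the subspaces of $\cD$ that are maximal non-positive for this form.
\end{proof}

\section{Networks II: vertex conditions}\label{sec:netII}

An \emph{end} is an endpoint of a specified edge. We now attach each regular end to a vertex from a countable set $V$. A vertex may carry infinitely many ends. Singular ends stay unattached, and no condition is imposed there. For $v\in V$ let $\gamma_vx$, $\gin_vx$ and $\gout_vx$ be the families of the corresponding boundary values over the ends at $v$. A \emph{vertex condition} is a family $T=(T_v)_{v\in V}$ of contractions between the corresponding unweighted $\ell^2$-spaces. It defines the restriction $A_T$ of $A$ to
\[
D(A_T)=\bigl\{x\in D(A)\,;\,\gamma_vx\in\ell^2\text{ and }\gin_vx=T_v\gout_vx\text{ for all }v\in V\bigr\}.
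\]
If there is only one vertex, these are the operators of \cite[Theorem 6.7]{WW}, up to the sign convention for $P_1$.

Each channel of an edge with two regular ends is regarded as an arc of length $t_c$, leading from the vertex of its inlet to the vertex of its outlet. Rays and directed cycles refer to this directed graph. Let $\nu_0$ be the number of inlets at singular ends. Let $\nu_1$ be the supremum of the integers $k\ge0$ for which there are $k$ short rays without common arcs. We put $\nu=\nu_0+\nu_1\in\{0,1,\dots,\infty\}$.

\subsection{The number of conditions at infinity}

Let $\ind A_T$ be the supremum of the dimensions of the finite-dimensional subspaces of $D(A_T)$ on which $[x,x]=2\operatorname{Re}\langle x,Ax\rangle$ is positive definite. It vanishes exactly if $A_T$ is dissipative. If $A_T$ has a restriction $H$ that generates a contraction semigroup, then
\begin{equation}\label{eq:codim}
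\ind A_T=\dim D(A_T)/D(H)=\dim\ker(\lambda-A_T)\qquad(\lambda>0),
\end{equation}
where infinite dimensions are not distinguished. Indeed, $D(A_T)$ is the direct sum of $D(H)$ and $\ker(\lambda-A_T)$. The form is positive definite on this kernel, and every subspace on which it is positive definite meets $D(H)$ trivially. So $\ind A_T$ counts the conditions that have to be added to $T$.

\begin{thm}\label{thm:index}
On every network, $\sup_T\ind A_T=\nu$. If unitary vertex conditions exist, then the supremum over those is also $\nu$.
\end{thm}

\begin{proof}
``$\ge$'' Take finitely many inlets at singular ends and finitely many short rays without common arcs. For each of the inlets, prescribe amplitude one there and zero elsewhere. For each ray $(c_j)$, prescribe $u_{c_j}=1$ for $j\ge1$, $w_{c_j}=1$ for $j\ge2$, and zero elsewhere. By \eqref{eq:normal} these data belong to $\cG_1\oplus\cG_2$ and are orthonormal for $[\cdot,\cdot]$. Choose preimages under $F$, and let $Y$ be their span.

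At each vertex $v$, a function $y\in Y$ has finitely many non-zero boundary values, and the numbers $\Phi_p(y)$ add up to zero. By \eqref{eq:flux}, $\gout_vy\mapsto\gin_vy$ is a well-defined isometry between finite-dimensional subspaces. Extend it to a contraction $T_v$, or to a unitary operator if the two $\ell^2$-spaces have the same dimension. Then $Y\subseteq D(A_T)$, so $\ind A_T\ge\dim Y$.

``$\le$'' We may assume $\nu<\infty$. Requiring zero amplitude at the inlets at singular ends lowers the dimension of a subspace by at most $\nu_0$. So let $x_1,\dots,x_k\in D(A_T)$, with $k\ge1$, be orthonormal for $[\cdot,\cdot]$ and have zero amplitudes at these inlets. We must show $k\le\nu_1$. For $\zeta\in\C^k$ put $x=\sum_i\zeta_ix_i$, and write the outlet amplitudes of $x$ as $\mathbf w_c\zeta$ with row vectors $\mathbf w_c$.

Let $\varepsilon=1/(4k)$. Choose a finite set $E_0\subseteq E$ with $\sum_i\sum_{e\notin E_0}\|(Fx_i)_e\|^2\le\varepsilon$, and let $S_0$ be the set of vertices of the edges in $E_0$. Since $V$ is countable and $\gamma_vx_i\in\ell^2$, there is a set $N$ of regular ends that contains all but finitely many ends at each vertex and satisfies $\sum_i\sum_{p\in N}|\gamma_px_i|^2\le\varepsilon$. Delete the arcs whose outlet is at an end in $N$. In the remaining graph only finitely many arcs lead to each vertex.

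Let $S\supseteq S_0$ be finite. Let $E_S\supseteq E_0$ be the set of edges with no end at $V\setminus S$, and let $P_S$ be the set of ends at $S$ of the edges that join $S$ to $V\setminus S$. At singular ends $\Phi_p(x)\le0$. The sum of $\Phi_p(x)$ over all ends at $S$ converges absolutely, and it is non-positive by the vertex condition. Therefore
\[
(1-\varepsilon)|\zeta|^2\le\sum_{e\in E_S}\bigl(\Phi_{a_e}(x)+\Phi_{b_e}(x)\bigr)\le-\sum_{p\in P_S}\Phi_p(x)\le\varepsilon|\zeta|^2+\sum_{c\in\partial S}|\mathbf w_c\zeta|^2 .
\]
In the last step we used \eqref{eq:flux} for $p\in N$. For $p\in P_S\setminus N$ we used that every outlet at $p$ belongs to an arc in $\partial S$, by Proposition \ref{prop:channels}(i).

Put $\kappa_c=\min\{1,|\mathbf w_c|^2\}$. We claim that $\sum_{c\in\partial S}\kappa_c\ge k-\frac12$. This is clear if at least $k$ arcs of $\partial S$ have $|\mathbf w_c|\ge1$. If there are $j<k$ such arcs, choose $k-j$ orthonormal vectors $\zeta$ annihilated by their rows, and add the corresponding inequalities. The other arcs then have total capacity at least $(1-2\varepsilon)(k-j)$, which proves the claim. Finally, $\sum_ct_c\kappa_c\le2\sum_i\|Fx_i\|^2<\infty$ by \eqref{eq:elem}. Proposition \ref{prop:menger} gives $k\le\nu_1$.
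\end{proof}

\subsection{Vertices of infinite degree}

We consider two conditions on a vertex $v$. Both hold automatically if $v$ carries finitely many ends.
\begin{itemize}
\item[(V1)] The norms $\|U_p\|$ are bounded over the ends $p$ at $v$.
\item[(V2)] The lengths of the directed cycles through $v$ have a positive lower bound.
\end{itemize}
The bounds may depend on $v$. In the next proof we damp the vertex condition by a factor $r<1$ and let $r\to1$, in the spirit of Kato \cite{Kato}.

\begin{prop}\label{prop:exist}
If (V1) and (V2) hold at every vertex, then every $A_T$ has a restriction that generates a contraction semigroup.
\end{prop}

\begin{proof}
Let $u_v$ and $w_v$ be the families of the inlet and outlet amplitudes at $v$. By (V1), the direct sum of the $U_p$ at $v$ is an isomorphism of $\ell^2$-spaces that preserves the indefinite form \eqref{eq:flux}. The graphs of contractions are exactly the maximal non-positive subspaces for this form. So the condition at $v$ is equivalent to
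\begin{equation}\label{eq:Kv}
w_v\in\ell^2,\qquad u_v=K_vw_v
\end{equation}
for some contraction $K_v$. Let $K$ be the direct sum of the $K_v$. We regard it as a contraction on the $\ell^2$-space over all channels that ignores the outlets at singular ends and assigns zero to the inlets there.

By \eqref{eq:h} we identify $\cG_2$ with the $\ell^2$-space over the channels that have an outlet. Let $\sigma=\diag(\sigma_c)$. For $h\in\cG_2$ and $0<r<1$ put
\[
w=(1-r\sigma K)^{-1}(1-\sigma^2)^{1/2}h,\qquad u=rKw .
\]
These sequences are square summable. Since $\sigma_c=0$ for channels with one element, $w_c=0$ if $c$ has no outlet. By \eqref{eq:h},
\[
\sum_c\eta_c=2\|h\|^2+\|u\|^2-\|w\|^2\le2\|h\|^2 .
\]
Thus $u$ and $w$ are the amplitudes of an element $(L_rh,h)\in\cG_1\oplus\cG_2$, where $L_r$ is a contraction.

We bound $\|w_v\|$ independently of $r$. Fix $v$, let $\varepsilon>0$ be the bound in (V2), and put $\chi(v')=\max\{0,1-\dist(v',\{v\})/\varepsilon\}$. If the outlet of $c$ is at a vertex $v'$, let $\chi_c^+=\chi(v')$. If its inlet is at a vertex $v'\ne v$, let $\chi_c^-=\chi(v')$. In all other cases let $\chi_c^\pm=0$. Every arc satisfies $\chi_c^+-\chi_c^-\le t_c/\varepsilon$. This follows from (V2) if the arc starts at $v$, and from the triangle inequality otherwise. If a channel is not an arc, then $u_c=0$ or $\chi_c^+=0$. Multiply $\|u_{v'}\|^2\le\|w_{v'}\|^2$ by $\chi(v')$ and sum over $v'\ne v$. With \eqref{eq:elem} we obtain
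\begin{align*}
\|w_v\|^2&\le\sum_c\bigl(\chi_c^+|w_c|^2-\chi_c^-|u_c|^2\bigr)\\
&\le\sum_c\Bigl(\chi_c^+\bigl(|w_c|^2-|u_c|^2\bigr)+\frac{t_c}\varepsilon|u_c|^2\Bigr)\le2\Bigl(1+\frac2\varepsilon\Bigr)\|h\|^2 .
\end{align*}

Choose $r_n\to1$ such that $L_{r_n}$ converges in the weak operator topology to a contraction $L$. For each $h$, every amplitude of $(L_{r_n}h,h)$ converges to that of $(Lh,h)$. By the last estimate the families $w_v$ converge weakly in $\ell^2$. Hence $(Lh,h)$ satisfies \eqref{eq:Kv} at every vertex. The generator that Theorem \ref{thm:class} associates with $L$ is therefore a restriction of $A_T$.
\end{proof}

\subsection{The generation theorem}

\begin{thm}\label{thm:main}
For every network the following are equivalent.
\begin{itemize}
\item[(i)] For every vertex condition $T$, the operator $A_T$ generates a contraction semigroup.
\item[(ii)] For every vertex condition $T$, the closure of $A_T$ generates a $C_0$-semigroup.
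\item[(iii)] There is no inlet at a singular end, there is no short ray, and (V1) and (V2) hold at every vertex.
\end{itemize}
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(i) By Proposition \ref{prop:exist}, $A_T$ has a restriction $H$ that generates a contraction semigroup. By Theorem \ref{thm:index} and \eqref{eq:codim}, $H=A_T$.

(i)$\Rightarrow$(ii) This is clear.

(ii)$\Rightarrow$(iii) Suppose first that $\nu>0$. Consider the subnetwork formed by one edge with an inlet at a singular end, or by the edges of one short ray. All its vertices have finite degree. By Theorem \ref{thm:index}, Proposition \ref{prop:exist} and \eqref{eq:codim}, it has a vertex condition for which every $\lambda>0$ is an eigenvalue. Extending this condition and the eigenfunctions by zero contradicts (ii). Hence $\nu=0$.

Now suppose that (V1) or (V2) fails at $v$. We claim that there are $x_1,x_2,\ldots\in D(A)$, supported on pairwise disjoint finite sets $E_n$ of edges, with
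\begin{equation}\label{eq:xn}
\sum_n\|x_n\|_A^2<\infty,\qquad\|\gin_{v'}x_n\|=\|\gout_{v'}x_n\|\ \text{ for all }v'\in V,\qquad\|\gout_vx_n\|=1 .
\end{equation}

If (V1) fails, choose ends $p_n$ at $v$, on distinct edges, with $\|U_{p_n}^{-1}\|\ge2^n$. As $U_{p_n}$ is not unitary, there are both inlets and outlets at $p_n$. Every unit vector of amplitudes at $p_n$ is an absolutely convex combination of two vectors $(\hat u,\pm\hat w)$ with $|\hat u|=|\hat w|=1$. So some vector of this kind is mapped by $U_{p_n}^{-1}$ to a vector of norm at least $2^n$. Prescribe these amplitudes at $p_n$. At the other end of the edge, choose the amplitudes so that $u_c=w_c$ for channels with two elements, and zero otherwise. By \eqref{eq:normal} these data have norm at most $2$, and $\Phi_p$ vanishes at each regular end by Proposition \ref{prop:channels}(i). Applying the right inverse from Proposition \ref{prop:bs} and normalizing gives \eqref{eq:xn}.

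If (V1) holds at $v$ and (V2) fails, choose successively cycles through $v$ without repeated vertices. Take the $n$-th one shorter than $2^{-n}$, and shorter than every channel on the edges used before. Prescribe $u_c=w_c=1$ on this cycle and zero elsewhere. The squared norm of these data is the length of the cycle, and the numbers $\Phi_p$ add up to zero at each vertex. By (V1), the norm of the boundary values at $v$ is bounded below. Again we obtain \eqref{eq:xn}.

Define partial isometries by
\[
T_v\gout_vx_n=\gin_vx_{n+1},\qquad T_{v'}\gout_{v'}x_n=\gin_{v'}x_n\quad(v'\ne v),
\]
and by zero on the orthogonal complements. Choose $x_0\in D(A)$, supported on $E_1$, with $\gin_vx_0=\gin_vx_1$ and all other boundary values zero. Put $y=\sum_{n\ge1}x_n-x_0\in D(A)$.

Let $z=x+\lambda y$ with $x\in D(A_T)$ and $\lambda\in\C$. Put $\alpha_0=0$ and $\alpha_n=\langle\gout_vx_n,\gout_vz\rangle$ for $n\ge1$, which is a finite sum. Since $\gout_vx\in\ell^2$, we have $\alpha_n\to\lambda$. We estimate the contribution of the edges in $E_n$ to $[z,z]$. Their singular ends contribute at most zero, because $\nu_0=0$. So do their ends at any vertex $v'\ne v$, by the definition of $T_{v'}$. On their ends at $v$ we have $\gin_vz=\alpha_{n-1}\gin_vx_n$, so these contribute at most $|\alpha_{n-1}|^2-|\alpha_n|^2$. The edges outside $\bigcup_nE_n$ contribute at most zero, since $\gin_pz=0$ at their regular ends. Summing up, we get
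\[
[x+\lambda y,x+\lambda y]\le-|\lambda|^2 .
\]
By continuity this holds for all $x\in D(\overline{A_T})$. Hence $y\notin D(\overline{A_T})$, and $\overline{A_T}$ has a proper dissipative extension. So $\mu-\overline{A_T}$ is not onto for any $\mu>0$, which contradicts (ii).
\end{proof}

\begin{rem}
Consider a directed walk of finite length that is infinite towards the past. If it visits some vertex infinitely often, then (V2) fails there. Otherwise, erasing its loops gives a short ray. Conversely, a failure of (V2) produces such a walk. Thus (iii) agrees with the condition stated in the introduction.
\end{rem}

We can now say exactly when the unweighted classification of \cite[Theorem 6.7]{WW} is valid. It makes no provision for boundary values at singular ends, so we assume that there are none.

\begin{cor}
Assume that $\cB_p=\{0\}$ at all singular ends, and attach all regular ends to one vertex $v$. The restrictions of $A$ that generate contraction semigroups are precisely the operators $A_T$ if and only if $\inf_ct_c>0$ and $\sup_p\|U_p\|<\infty$.
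\end{cor}

\begin{proof}
Every channel with $t_c<2$ is a loop at $v$. So the two conditions are (V2) and (V1), and they are necessary by Theorem \ref{thm:main}. If they hold, then the norm in \eqref{eq:normal} is equivalent to the $\ell^2$-norm of the boundary values. Hence $(\gin_v,\gout_v)$ maps $D(A)$ onto $\ell^2\oplus\ell^2$. By \eqref{eq:flux} it can replace $F$ in the proof of Theorem \ref{thm:class}.
\end{proof}

For uniformly bounded coefficients only the edge lengths $\ell_e=b_e-a_e$ matter.

\begin{cor}\label{cor:uniform}
Let $P_1$ and $P_0$ be the same on all edges, and let $\cH$ and $\cH^{-1}$ be uniformly bounded. Let $n_+$ and $n_-$ be the numbers of positive and negative eigenvalues of $P_1$. Then $\nu_0=0$, and (V1) holds at every vertex. Each bounded edge carries $n_+$ arcs from $b_e$ to $a_e$ and $n_-$ arcs from $a_e$ to $b_e$, with delays uniformly comparable to $\min\{1,\ell_e\}$.

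In particular, if $P_1$ is indefinite, then all $A_T$ generate contraction semigroups if and only if the edge lengths at each vertex have a positive lower bound and every infinite path with distinct vertices in the underlying graph has infinite length.
\end{cor}

\begin{proof}
The graph norm is uniformly equivalent to the $H^1$-norm of $\cH x$. The singular ends are the infinite ones, and $\cH x$ tends to zero there. At such an end the form vanishes on $\cB_p$, so $\cB_p=\{0\}$. The numbers of arcs follow from \eqref{eq:flux}.

There is $\ell_0>0$ such that the edges with $\ell_e\le\ell_0$ are cells on which $Z^{\pm1}$ is uniformly bounded and $\Omega$ is uniformly comparable to $\ell_e$. By Remark \ref{rem:delay} their delays are comparable to $\ell_e$. Moreover, $f(p)^*\Omega f(p)=\sum_ct_c|(U_p\gamma_px)_c|^2$, which bounds $\|U_p\|$.

On a longer edge, every boundary value $\gamma$ at a regular end $p$ is attained by some $x$ with $\cH x$ piecewise linear and supported within distance $\ell_0/2$ of $p$, and with $\|x\|_A$ at most a fixed multiple of $|\gamma|$. Proposition \ref{prop:bs} and \eqref{eq:normal} give
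\[
\sum_c\Bigl(\frac1{t_c}+\frac{t_c}4\Bigr)|(U_p\gamma)_c|^2\le M|\gamma|^2
\]
with a constant $M$ independent of the edge. Since $1/t+t/4\ge1$, we get $\|U_p^{-1}\|^2=\|U_p\|^2\le M$, and then $1/t_c\le M^2$. The last statement follows from Theorem \ref{thm:main}, because for indefinite $P_1$ every bounded edge carries arcs in both directions.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}\textbf{(Transport)}
Let $d=1$, $P_0=0$ and $\cH=1$. By Corollary \ref{cor:uniform} and Theorem \ref{thm:main}, all vertex conditions give generators exactly if no walk of finite length follows infinitely many edges against the direction of transport. This covers the star and the subdivided interval of \cite[Examples 8.4 and 8.5]{WW}, for all vertex conditions at once.

On the binary tree with edges of length $\ell_n$ in generation $n$, transport away from the root has $\nu=0$. Transport towards the root has $\nu=0$ if $\sum_n\ell_n=\infty$, and $\nu=\infty$ otherwise.
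\end{ex}

\begin{ex}\textbf{(Strings)}\label{ex:string}
Let $P_1=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, $P_0=0$ and $\cH=\diag(1/\rho,\tau)$, with density $\rho$ and elastic modulus $\tau$. Let all edges be bounded, and assume only that $M_e=\int_e\rho$ and $N_e=\int_e1/\tau$ are finite. Then $\Omega_e=\diag(M_e,N_e)$, so $e$ is a cell if and only if $2M_eN_e\le1$. In this case it has one channel in each direction, and
\[
t_c=(M_eN_e)^{1/2},\qquad\|U_p\|^4=\max\{M_e/N_e,\,N_e/M_e\}.
\]

On a locally finite network, all $A_T$ generate contraction semigroups if and only if $\sum_e(M_eN_e)^{1/2}=\infty$ along every infinite path with distinct vertices. Indeed, a path with a finite sum eventually consists of cells, and so it yields a short ray. For the converse, cut each edge that is not a cell into cells, one of which has $2MN=1$. Continuity at the new vertices is a unitary vertex condition, so every $A_T$ is also an operator of this type on the subdivided network. A short ray there meets only finitely many of the cut edges, and hence gives a path with a finite sum.

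The number $(M_eN_e)^{1/2}$ can be arbitrarily large compared with the travel time $\int_e(\rho/\tau)^{1/2}$. So infinite travel time along all paths is sufficient but not necessary. Condition (V1) is a separate obstruction. It fails at the centre of an infinite star with $2M_eN_e=1$ and unbounded $M_e$, although all delays are equal.
\end{ex}

\begin{ex}\textbf{(The Laplacian)}
The proofs of Theorems \ref{thm:class}, \ref{thm:index} and \ref{thm:main} work with $f\in L^2_W$. Beyond $W\ge0$, they use the positivity of $W$ only through the following property: if $Jf'=Wg$ and $Wf=0$ on an interval, then $f=0$ there. This property makes $A$ well defined and each $\Omega_C$ positive definite. It holds for the operator $\psi\mapsto i\psi''$, where $\cH x$ is replaced by $(\psi,\psi')^{\top}$, the matrix $\cH^{-1}$ is replaced by $\diag(1,0)$, and
\[
P_1=\begin{bmatrix}0&i\\-i&0\end{bmatrix},\qquad P_0=\begin{bmatrix}0&0\\0&i\end{bmatrix}.
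\]
On $(-\ell/2,\ell/2)$, with $\xi_*=0$, we find $W(\xi)=\left[\begin{smallmatrix}1&\xi\\\xi&\xi^2\end{smallmatrix}\right]$ and $\Omega=\diag(\ell,\ell^3/12)$. So an edge with $\ell^4\le6$ is a cell, with one channel of delay $\ell^2/\sqrt{12}$ in each direction.

Consider a locally finite metric graph with bounded edges. Its self-adjoint vertex conditions are the unitary $T$, and the Laplacian on $D(A_T)$ is self-adjoint exactly if both $A_T$ and $-A_T$ generate contraction semigroups. We argue as in Example \ref{ex:string} for both signs, and use the unitary case of Theorem \ref{thm:index} for necessity. It follows that the Laplacian is self-adjoint for all self-adjoint vertex conditions if and only if $\sum_e\ell_e^2=\infty$ along every infinite path with distinct vertices. For $\delta$-interactions on a half-line, the sufficiency of this condition is due to Kostenko, Malamud \cite{KM}, who also proved its sharpness under a concavity assumption on the lengths.
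\end{ex}

\end{document}
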